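# CPT/Lorentz Invariance Violation and Local Theories of Massless Neutrino Oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local deformations of the anticommutators of massless neutrinos are studied. A single sterile field is shown to reproduce both mass splittings, the three mixing angles and the CP phase, in vacuum and in matter, with an explicit error bound. With two sterile fields the massless Hamiltonian can be left unchanged. Both numbers are proved minimal in a general class of local isotropic theories. In this class, CPT violation always disappears from the high-energy $L/E$ pattern.

## 1. Introduction

Lorentz and CPT invariance enter the argument that leads from neutrino oscillations to neutrino masses. An oscillation experiment measures energy differences, and it is the relativistic dispersion relation that converts them into masses. If these symmetries are approximate, one may ask how much has to be added to a massless theory for it to oscillate like a massive one.

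Noncommutative fields [1] are an economical setting for this question. Gamboa, Arias, Das, López-Sarrión and Méndez [2,3] kept the massless Hamiltonian and put a constant flavor matrix in the equal-time anticommutator. The resulting oscillations are of the Coleman–Glashow type [4], with a phase proportional to $LE$. The data require two phases proportional to $L/E$. Carmona, Cortés and Induráin [5] obtained these, but with a nonlocal anticommutator.

In local theories an $L/E$ phase can come from the Lorentz-violating seesaw of Kostelecký and Mewes [6]. Barger, Liao, Marfatia and Whisnant [7] found that its isotropic, renormalizable, massless three-flavor versions fail to fit the data. The higher-derivative models of Díaz and Kostelecký [8] retain a mass. Labe [9] recovered mass-like vacuum oscillations with three sterile neutrinos, one for each effective mass. The refractive masses of Sen and Smirnov [10], which arise in a dark matter background, need at least two new fermions. In these last two constructions each added fermion supplies one splitting.

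The main result of this paper is a local massless theory in which **one sterile field supplies both splittings**. We also give a local replacement for the nonlocal model of [5], and we determine the smallest number of sterile fields with and without the requirement of a finite propagation speed.

Section 2 defines the theories and settles when they propagate at finite speed. Section 3 contains the models, the error bound, the statement about CPT and the proof of minimality. Section 4 concerns the low momenta relevant to cosmology, and Section 5 gives the conclusions and limitations.

## 2. Noncommutative oscillators and local noncommutative fields

It is useful to begin with $N$ fermionic oscillators,

$$
H=\psi^\dagger\Omega\psi,\qquad \{\psi_i,\psi_j^\dagger\}=K_{ij},\qquad \{\psi_i,\psi_j\}=0,
$$

where $\Omega$ is Hermitian and $K$ is positive definite. If $K=UU^\dagger$, the variables $\chi=U^{-1}\psi$ are canonical and $H=\chi^\dagger h\chi$. Hence

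$$
h=U^\dagger\Omega U,\qquad \{\psi(t),\psi^\dagger(0)\}=Ue^{-ith}U^\dagger . \tag{1}
$$

The anticommutator equals $e^{-itK\Omega}K$, so it does not depend on the choice of $U$.

Now take $N=3+n$ left-handed Weyl fields: the active neutrinos $\nu_e,\nu_\mu,\nu_\tau$ and $n$ sterile fields $\psi_s$. Let $D=i\boldsymbol\sigma\cdot\boldsymbol\nabla$. On the two helicity modes with $|\mathbf p|=p$, this operator has eigenvalues $k=\pm p$. The theories to be considered are

$$
H=\int d^3x\,\psi^\dagger(D+B)\psi,\qquad 
\{\psi(\mathbf x),\psi^\dagger(\mathbf y)\}=K(D)\,\delta^3(\mathbf x-\mathbf y),\qquad \{\psi,\psi\}=0, \tag{2}
$$

with the following assumptions:

- $K(k)$ is an $N\times N$ matrix polynomial, positive definite for real $k$.
- The active $3\times3$ block of $K$ is the identity, so the fields in the weak currents stay canonical.
- $B$ is a constant Hermitian matrix, the usual CPT-odd coefficient of [6].

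A distribution supported at a point is a finite sum of derivatives of the delta function. Therefore (2) contains the general translation and rotation invariant anticommutator that vanishes for $\mathbf x\neq\mathbf y$. This is the meaning of *local* here. A theory with $B=0$ will be called a *pure deformation*, since it changes only the algebra, as in [2].

All the fields have the same chirality and the same conserved lepton number, so no Dirac or Majorana mass term is allowed.

We use the matrix Fejér–Riesz theorem [11]: a square matrix polynomial that is nonnegative on the real line equals $U(k)U(k)^\dagger$ there, with $U$ a square matrix polynomial. Each mode is then an oscillator of the form (1), with the Hermitian polynomial

$$
h(k)=U(k)^\dagger(k+B)U(k). \tag{3}
$$

Filling the negative levels gives a Fock vacuum with nonnegative excitation energies. The matrix $h(k)$ is positive for $k>\|B\|$ and negative for $k<-\|B\|$, where $\|\cdot\|$ is the operator norm. Every ordered eigenvalue thus passes through zero, and no branch has a gap.

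Write the first three rows of $U$ as $F^\dagger$, so that $\nu=F^\dagger\chi$. The condition on the active block reads $F^\dagger F=1$. A bounded polynomial is constant, so $F$ is a constant isometry.

### 2.1 Finite propagation speed

We say that the speed is finite if $\{\psi(\mathbf x,t),\psi^\dagger(0,0)\}$ vanishes for $|\mathbf x|>u|t|$, for some $u$. By the Paley–Wiener–Schwartz theorem [12], this holds exactly when, for each $t$, its Fourier transform is entire and bounded by a polynomial times $e^{u|t||\mathrm{Im}\,\mathbf p|}$.

If $K$ is constant, take $U=K^{1/2}$. For complex $\mathbf p$, the anti-Hermitian part of the generator $-K\,\boldsymbol\sigma\cdot\mathbf p+K^{1/2}BK^{1/2}$ has norm $\|K\|\,|\mathrm{Im}\,\mathbf p|$. The bound then holds with $u=\|K\|$.

Conversely, suppose that the speed is finite and fix $t\neq0$. Restrict the transform to $\mathbf p=(0,0,-k)$ and spin up. It becomes $Ue^{-ith}U^\dagger$, with $U^\dagger$ continued to complex $k$ as a polynomial. The inverses of the outer factors are rational, so $\|e^{-ith(k)}\|\le Ce^{C|k|}$ for large complex $k$.

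Suppose $h$ has degree $m\ge2$. Its leading coefficient has a real eigenvalue $\gamma\ne0$, so $h(k)$ has an eigenvalue $\gamma k^m(1+o(1))$. On a ray where $t\gamma k^m$ is positive imaginary, this violates the bound. Hence $h$ has degree at most one. Since $h\ge \tfrac k2U^\dagger U$ for $k\ge2\|B\|$, the polynomial $U$ is bounded on a half-line and must be constant.

We conclude that *the speed is finite if and only if $K$ is constant.*

## 3. Neutrino physics and local noncommutative fields

As usual, matter is represented by a Hermitian $3\times3$ potential $V(t)$ acting on the active fields, and $t$ is identified with the baseline $L$. Omitting the momentum delta function, define

$$
A_{ba}(k,t)=\{\nu_b(k,t),\nu_a^\dagger(k,0)\}.
$$

For $p>\|B\|$ the modes $k=p$ are empty in the vacuum and the modes $k=-p$ are full. The neutrino and antineutrino probabilities are therefore

$$
P_{a\to b}(p,L)=|A_{ba}(p,L)|^2,\qquad \bar P_{a\to b}(p,L)=|A_{ba}(-p,L)|^2 . \tag{4}
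$$

For a Hermitian $3\times3$ matrix $\Lambda$, let $S_\Lambda$ solve

$$
i\dot S_\Lambda=(\Lambda+V(t))S_\Lambda,\qquad S_\Lambda(0)=1 .
$$

Standard oscillations with mass-squared matrix $M^2$ are given by (4) with $A$ replaced by $S_{M^2/2k}$. Indeed, for $k=-p$ complex conjugation gives the familiar antineutrino Hamiltonian $(M^2)^*/2p-V^*$.

Multiples of the identity in $M^2$ drop out of the probabilities. It is therefore enough to reproduce

$$
Q=M^2-m_{\max}^2=-q_1e_1e_1^\dagger-q_2e_2e_2^\dagger,\qquad 0\le q_j\le\Delta\equiv m^2_{\max}-m^2_{\min}, \tag{5}
$$

where $e_1,e_2$ are two columns of the mixing matrix. The ordering, angles and phase are arbitrary.

### 3.1 Two splittings from one sterile field

Let $\alpha,\beta$ be constant $3\times n$ matrices and $\rho(k)>0$ a scalar polynomial. Consider

$$
K=\begin{pmatrix}1&\alpha\\ \alpha^\dagger&\alpha^\dagger\alpha+\rho\end{pmatrix},\qquad
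B=\begin{pmatrix}0&\beta\\ \beta^\dagger&0\end{pmatrix},\qquad
U=\begin{pmatrix}1&0\\ \alpha^\dagger&\sqrt\rho\end{pmatrix}. \tag{6}
$$

Here $K=UU^\dagger$ is positive definite for every $\alpha$. We work at fixed $k$, so this $U$ need not be polynomial. The first three components of $\chi$ are the active fields, and $V$ simply adds to the upper block of $h$.

Put $z=\beta+k\alpha$ and $d=k(\rho-1)$, and assume $d\neq0$. Multiplying out (3) gives

$$
G\equiv h-k=\begin{pmatrix}(zz^\dagger-\beta\beta^\dagger)/k&\sqrt\rho\,z\\ \sqrt\rho\,z^\dagger&d\end{pmatrix}
=\begin{pmatrix}\Sigma&0\\0&0\end{pmatrix}+d\begin{pmatrix}T\\1\end{pmatrix}\begin{pmatrix}T^\dagger&1\end{pmatrix}, \tag{7}
$$

where

$$
T=\frac{\sqrt\rho\,z}{d},\qquad 
\Sigma=-\frac1k\left[\beta\beta^\dagger+\frac{(\beta+k\alpha)(\beta+k\alpha)^\dagger}{\rho-1}\right]. \tag{8}
$$

The matrix $\Sigma$ is the Schur complement familiar from seesaw models. The essential point is that it can have rank two even when $n=1$. If $\rho-1$ is proportional to $k^2$, both of its terms fall as $1/k$.

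**Model I (one sterile field).** For any length $\theta>0$, take

$$
\rho=1+\theta^2k^2,\qquad \alpha=\theta\sqrt{q_1/2}\;e_1,\qquad \beta=\sqrt{q_2/2}\;e_2 .
$$

In position space, the Hamiltonian density of four free Weyl fields acquires the term $\beta_a\nu_a^\dagger\psi_s+\text{h.c.}$, and the deformed relations are

$$
\{\nu_a,\psi_s^\dagger\}=\alpha_a\,\delta^3(\mathbf x-\mathbf y),\qquad
\{\psi_s,\psi_s^\dagger\}=(1+\alpha^\dagger\alpha-\theta^2\nabla^2)\,\delta^3(\mathbf x-\mathbf y).
$$

Equation (8) becomes

$$
2k\Sigma=Q-\frac{2(\alpha\beta^\dagger+\beta\alpha^\dagger)}{\theta^2k}-\frac{2\beta\beta^\dagger}{\theta^2k^2}. \tag{9}
$$

With $\epsilon=1/\theta p$, this gives $\|2k\Sigma-Q\|\le(2\epsilon+\epsilon^2)\Delta$.

**Model II (pure deformation, two sterile fields).** Keep the same $\rho$, set $\beta=0$, and let $\alpha$ have the two columns $\theta\sqrt{q_j/2}\,e_j$. Then $2k\Sigma=Q$ exactly.

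**Model III (finite speed, two sterile fields).** Take a constant $\rho=v>1$, $\alpha=0$ and $2v\beta\beta^\dagger=(1-v)Q$. Again $2k\Sigma=Q$. One can also take $0<v<1$, which respects the light cone, by using $M^2-m_{\min}^2$ in place of $Q$. This model is Labe's texture [9], with general mixing and one sterile field removed. It is included only to show that one of the bounds below is attained.

### 3.2 Oscillations in vacuum and in matter

We now prove that $\Sigma$ governs the evolution. Assume $\|\Sigma\|\le|d|/2$ and define

$$
\eta=2\|T\|,\qquad w(t)=\int_0^t\|V(t')\|\,dt' .
$$

The last term of (7) has a three-dimensional kernel. Adding a Hermitian matrix moves each ordered eigenvalue by at most its norm, so $G$ has three eigenvalues of modulus at most $\|\Sigma\|$. Their eigenvectors give an $N\times3$ isometry $W$ with

$$
GW=W\Lambda,\qquad \Lambda=\Lambda^\dagger,\qquad \|\Lambda\|\le\|\Sigma\| .
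$$

Let $c$ and $y$ be the upper and lower blocks of $W$. Multiplying $W$ on the right by a unitary matrix, we can arrange $c\ge0$. The two block rows of $GW=W\Lambda$ give

$$
d\,(T^\dagger c+y)=y\Lambda,\qquad \Sigma c+Ty\Lambda=c\Lambda . \tag{10}
$$

The first equation implies $\|y\|\le\|T\|+\|y\|/2$, that is, $\|y\|\le\eta$. Since $c^2=1-y^\dagger y$, we have $\|1-c\|\le\eta^2$. The second equation can be written as

$$
\Lambda-\Sigma=(1-c)\Lambda-\Sigma(1-c)+Ty\Lambda ,
$$

and therefore

$$
\|\Lambda-\Sigma\|\le3\eta^2\|\Sigma\| . \tag{11}
$$

Complete $W$ to a unitary matrix $(W,W')$, and call $s$ the upper block of $W'$. From $c^2+ss^\dagger=1$ we get $\|s\|\le\eta$.

Start with an active unit vector $f$ and write the one-particle solution as $e^{-ikt}(W\ell+W'r)$. Then

$$
i\dot\ell=(\Lambda+cVc)\,\ell+cVs\,r,\qquad 
i\dot r=(W'^\dagger GW'+s^\dagger Vs)\,r+s^\dagger Vc\,\ell,
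$$

with $\ell(0)=cf$, $r(0)=s^\dagger f$ and $\|\ell\|\le1$. The homogeneous evolution of $r$ is unitary, so variation of constants gives

$$
\|r(t)\|\le\eta\,(1+w(t)).
$$

Using $\|cVc-V\|\le2\eta^2\|V\|$, we find

$$
\|i\dot\ell-(\Lambda+V)\ell\|\le\eta^2\,\|V\|\,(3+w).
$$

The initial error $\|\ell(0)-f\|$ is at most $\eta^2$, and $\dot w=\|V\|$. A second variation of constants gives

$$
\|\ell(t)-S_\Lambda(t)f\|\le\eta^2\left(1+3w+\tfrac12w^2\right).
$$

Apart from the phase $e^{-ikt}$, the active part of the solution is $c\ell+sr$. It differs from $\ell$ by at most $\eta^2(2+w)$. Adding the two errors gives the following.

**Result 1.** *For the theories (6), whenever $d\ne0$ and $\|\Sigma\|\le|d|/2$, there is a Hermitian matrix $\Lambda(k)$, independent of $V$ and $t$ and satisfying (11), such that*

$$
\big\|A(k,t)-e^{-ikt}S_\Lambda(t)\big\|\le\tfrac12\,\eta^2\,\big(w(t)+4\big)^2 . \tag{12}
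$$

*This holds for neutrinos and antineutrinos, for every baseline and every integrable matter profile.*

The probabilities are thus the standard ones for the mass-squared matrix $2k\Lambda$, up to twice the right side of (12). No adiabatic approximation is involved.

In Models I and II, $\|z\|\le\sqrt{\Delta/2}\,(1+\theta p)$ and $2p\|\Sigma\|\le(1+\epsilon)^2\Delta$. The hypothesis holds once $\epsilon\le1$ and $p^2\ge4\Delta$, and then

$$
\eta^2\le\frac{2\Delta}{p^2}(1+\epsilon^2)(1+\epsilon)^2,\qquad
\frac{\|2k\Lambda-Q\|}{\Delta}\le
\begin{cases}2\epsilon+\epsilon^2+3\eta^2(1+\epsilon)^2&\text{(I)},\\ 3\eta^2&\text{(II)}.\end{cases} \tag{13}
$$

In Model III the hypothesis holds for $p^2\ge\Delta/|1-v|$, with $\eta^2=2\Delta/(|1-v|p^2)$.

Replacing $\Lambda$ by $Q/2k$ in (12) costs at most $t\,\|\Lambda-Q/2k\|$. In all three models, therefore, every vacuum probability tends to the standard one as $p\to\infty$ at fixed $L/p$.

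As an illustration, take $\Delta=2.6\times10^{-3}\,\mathrm{eV}^2$, $\theta^{-1}=1$ eV and $p\ge0.2$ MeV. Then $\eta^2\le1.31\times10^{-13}$. The effective mass-squared matrix differs from $Q$ by less than $1.1\times10^{-5}\Delta$ in Model I and $4\times10^{-13}\Delta$ in Model II. The remaining error in any probability is below $10^{-9}$ across the Earth ($w\le40$) and below $5\times10^{-4}$ across the Sun ($w\le6\times10^4$).

### 3.3 CPT violation

CPT invariance would imply $P_{a\to b}=\bar P_{b\to a}$ in vacuum. Model I violates this relation. Assume that $\beta\neq0$ and that no $\alpha_a$ vanishes. Expanding $e^{-ith}$ with (7) gives, for $a\ne b$,

$$
P_{a\to b}-\bar P_{b\to a}=4pt^2|\alpha_a\alpha_b|^2\,\mathrm{Re}\left(\frac{\beta_a}{\alpha_a}+\frac{\beta_b}{\alpha_b}\right)+O(t^3).
$$

The leading term vanishes for all pairs only if every $\beta_a/\alpha_a$ is imaginary. That fails for a generic phase of $e_2$, which does not affect $M^2$. At long baselines the asymmetry comes from the term odd in $k$ in (9), of relative size at most $2/\theta p$.

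This suppression at high energy is unavoidable. Consider any theory (2) in vacuum, where $A=F^\dagger e^{-ith}F$. Rellich's theorem [13] states that a Hermitian matrix depending analytically on a real parameter has analytic eigenvalues and analytic orthonormal eigenvectors. Apply it to $k^{-\deg h}h(k)$ as a function of $1/k$ near zero. The eigenvalues $\omega_j$ of $h$ are then meromorphic in $1/k$, and the eigenvectors $u_j$ are analytic. The same expansions hold for both signs of $k$.

Put $i$ and $j$ in the same *cluster* if $k(\omega_i-\omega_j)$ has no pole at infinity. Within a cluster there are real numbers $\lambda_j$ such that

$$
k(\omega_i-\omega_j)\to\lambda_i-\lambda_j\qquad(k\to\pm\infty).
$$

Between different clusters, $|k(\omega_i-\omega_j)|\to\infty$. The matrices $R_j=F^\dagger u_j(\infty)u_j(\infty)^\dagger F$ are nonnegative and sum to $1$.

Set $L=\xi p$, expand (4) in eigenvectors, and integrate against an integrable function of $\xi$. By the Riemann–Lebesgue lemma, the terms that join different clusters vanish as $p\to\infty$. In this averaged sense,

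$$
P_{a\to b}(p,\xi p)\to\Pi_{a\to b}(\xi)=\sum_{\text{clusters }\mathcal C}\Big|\sum_{j\in\mathcal C}(R_j)_{ba}\,e^{-i\lambda_j\xi}\Big|^2 . \tag{14}
$$

For $k=-p$ only the sign of the exponent changes. Since $R_j$ is Hermitian, this amounts to exchanging $a$ and $b$.

**Result 2.** *In every theory (2), $P_{a\to b}$ and $\bar P_{b\to a}$ have the same averaged limit as $p\to\infty$ at fixed $L/p$.*

In particular, neutrinos and antineutrinos cannot show different asymptotic mass splittings. Greenberg [14] showed that unequal particle and antiparticle masses conflict with locality. Result 2 concerns effective splittings, generated with no mass term at all. Its proof uses only that $h$ is a Hermitian polynomial, so it also covers isotropic, lepton-number-conserving Hamiltonians with operators of any dimension (compare [15]).

### 3.4 The minimal number of sterile fields

Call a theory *mass-like* if, in vacuum and for each $\xi\ge0$,

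$$
\lim_{p\to\infty}P_{e\to e}(p,\xi p)=\Big|\sum_{j=1}^3\pi_j\,e^{-im_j^2\xi/2}\Big|^2, \tag{15}
$$

with three distinct $m_j^2$ and positive weights $\pi_j$ that sum to one. Only one channel is constrained. Models I–III are mass-like for the observed $M^2$.

By dominated convergence and continuity in $\xi$, the function (15) equals $\Pi_{e\to e}$. At $\xi=0$ this says that the cluster weights $\sum_{j\in\mathcal C}(R_j)_{ee}$, which sum to one, also have squares that sum to one. A single cluster therefore carries all the weight. The function (15) contains at least two different positive frequencies, so *this cluster contains three branches with distinct $\lambda_j$.* Label them $1,2,3$.

The cluster cannot contain all $N$ branches. If it did, the traceless part of $h(k)$ would be a polynomial tending to zero. It would vanish identically, and all the $\lambda_j$ would coincide. Hence $n\ge1$.

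Next suppose that $B=0$ and $n=1$. The spectrum of $h$ is that of $kK$. The $4\times4$ matrix $K-1$ has a vanishing $3\times3$ block, so its rank is at most two. Thus $k$ is always at least a double eigenvalue of $h$, and by analyticity two branches are identically equal to $k$. Exactly one of these two is among the branches $1,2,3$, and the other lies in the same cluster. The cluster then contains all four branches, which is impossible. A pure deformation needs $n\ge2$.

Finally suppose that the speed is finite. By Section 2.1, $h=kK+B'$ with $K$ constant and $B'=K^{1/2}BK^{1/2}$. The three branches have expansions

$$
\omega_j=vk+b+\frac{\lambda_j}{k}+\dots,\qquad u_j=u_j^0+\frac{u_j^1}{k}+\frac{u_j^2}{k^2}+\dots,
$$

with common $v$ and $b$. The first three orders of the eigenvalue equation are

$$
(K-v)u_j^0=0,\qquad (K-v)u_j^1+(B'-b)u_j^0=0,\qquad (K-v)u_j^2+(B'-b)u_j^1=\lambda_ju_j^0 .
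$$

The $u_j^0$ are orthonormal, so the first equation gives $\operatorname{rank}(K-v)\le n$. Multiplying the third by $u_i^{0\dagger}$ and using the other two, we obtain

$$
\lambda_j\,\delta_{ij}=-u_i^{1\dagger}(K-v)\,u_j^1 .
$$

At most $n$ of the three $\lambda_j$ can therefore be nonzero. They are distinct, so $n\ge2$. If also $B=0$, every $\omega_j$ is exactly linear in $k$. All the $\lambda_j$ then vanish, and no value of $n$ works.

These bounds are attained by the models of Section 3.1.

**Result 3.** *The smallest number of sterile fields in a mass-like theory (2) is:*

| | $B$ arbitrary | Pure deformation |
|---|---|---|
| No condition on the speed | **1** (Model I) | **2** (Model II) |
| Finite speed | **2** (Model III) | no such theory |

The last entry shows that the constant deformations of [2] cannot be repaired by adding flavors. The impossibility of $n=0$ is an asymptotic counterpart of the exclusion in [7], valid for any number of derivatives.

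## 4. Consequences at low momentum and in the early universe

With ordinary masses, oscillations imply $\sum m_\nu\gtrsim0.059$ eV. This is close to the upper bound of $0.064$ eV obtained from DESI and CMB data in $\Lambda$CDM [16]. It has been noted in [5,10] that an effective mass which fades at low momentum can change this comparison.

Model II allows an exact statement. Its particle and antiparticle energies are $p$ times the eigenvalues of $K(p)$. The active block of $K$ is the identity, so by the min–max principle the three lowest eigenvalues are at most $1$. Also, $K-1$ is the sum of a nonnegative matrix and an off-diagonal matrix of norm $\|\alpha\|=\theta\sqrt{\Delta/2}$. The three lowest branches, which are the active ones at high energy, therefore satisfy

$$
\Big(1-\theta\sqrt{\Delta/2}\Big)\,p\le E_j(p)\le p\qquad\text{for every }p. \tag{16}
$$

For $\theta^{-1}=100$ eV the numerical bounds of Section 3.2 for Model II still hold, and $\theta\sqrt{\Delta/2}<4\times10^{-4}$. Whatever their occupation numbers, these branches then have the energy density of ordinary massless neutrinos to four parts in $10^4$. The observed oscillations thus do not force a rest-mass contribution to the relic energy density, even with a local algebra and the standard massless Hamiltonian. The occupation numbers, including those of the sterile branches, depend on a thermal history that is not computed here.

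When $\theta^2p^2\ll\theta\sqrt{q_j}\ll1$, each active–sterile block of $K$ reduces, to leading order, to the constant $2\times2$ matrix of [2]. That deformation, with its maximal mixing and its $LE$ phase, is the infrared limit of Model II.

## 5. Conclusions and outlook

Local noncommutative fields can reproduce the complete three-flavor oscillation pattern with no mass term. Within the class (2), one sterile field is necessary and sufficient. Two are necessary and sufficient if the Hamiltonian is left unchanged, and also if the speed is required to be finite. These two requirements cannot be met together. CPT violation is possible, but it vanishes in the $L/E$ limit.

The results have definite limits. In Models I and II the sterile energy grows as $\theta^2p^3$, so there is no maximal speed; Result 3 shows that finite speed cannot be kept in these cases. The lower bounds assume isotropy, lepton number conservation and canonical active fields. They concern the limit (15), and do not exclude approximate fits in a finite energy window. Because the models reproduce standard oscillations, they do not explain the LSND excess.

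Everything above concerns free fields in an external matter potential. Models I and II can be written with canonical sterile fields through $\psi_s=\alpha^\dagger\nu+(1+i\theta D)\chi_s$. In the terms that contain $\psi_s$, one may then replace $\nu$ by the gauge singlet formed from the lepton and Higgs doublets, in the spirit of [5]. This gives a local, gauge invariant effective Hamiltonian. Its radiative corrections and its cosmology remain to be studied.
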